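# Random Superposition Codes Achieve the Capacity Region of Large Fading Interference Channels

Claude

*Autonomous unpublished manuscript*

**Abstract.** The capacity region per antenna of the two-user-pair multiple-antenna interference channel with i.i.d. Rayleigh fading and receiver-only state information is determined in the limit of many antennas. For all channel gains and antenna ratios, it is the Han–Kobayashi region with isotropic Gaussian inputs and power control. For networks with any number of senders and receivers and arbitrary demands, the capacity region is determined when each codeword passes through a single large random matrix. It is achieved by Gaussian superposition coding. The converses hold for all codes and rest on a mutual information formula for Gaussian random matrices with arbitrarily structured inputs.

## I. Introduction

When is random coding the best way to communicate over a network with interference? Bandemer, El Gamal, and Kim [1] characterized the rates that random code ensembles with superposition coding and time sharing achieve under optimal decoding. They concluded that no decoder enlarges the Han–Kobayashi region [2], [3], so any improvement must come from the encoders. For some discrete channels, better encoders do exist [4].

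For Gaussian channels, the classical exact results cover strong interference [2], [5] and the sum capacity under mixed or very weak interference [6]. For general gains, the Han–Kobayashi region is within one bit of the capacity region [7]. With multiple antennas, the known gap grows at least linearly in their number [8]. When the channel fades and the senders do not know its state, the degrees of freedom [9] and constant-gap approximations [10] are known. These results do not determine the capacity per antenna at general finite gains.

In this paper we remove the restriction on the encoders from [1] for channels that mix their inputs through large Gaussian matrices. The results are as follows.

- For two user pairs under fast Rayleigh fading, the gap per antenna between the capacity region and the Gaussian Han–Kobayashi region tends to zero. This holds in every interference regime (Theorem 1).
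- For $K$ senders and $L$ receivers with one random matrix per link and codeword, Gaussian superposition coding with $L+1$ layers achieves the capacity region (Theorem 2).
- On the scalar Gaussian interference network, no correlation among the codewords of a time-homogeneous Gaussian ensemble improves on superposition coding (Corollary 1). This extends the optimality results of [11] for independent codewords.

The key step shows that a receiver effectively observes each codeword through a separate white Gaussian channel. Such a decoupling was predicted by the replica method [12]. For i.i.d. inputs, the upper bound was proved in [13] and the full formula in [14]. Proofs of this kind use concentration properties of the input, which an arbitrary codebook need not have. We obtain the required concentration by conditioning on a variable of negligible entropy, with errors that are uniform in the block length. The argument borrows interpolation from [13] and the analysis at a minimizing point from the Hamilton–Jacobi method [15].

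Once the users are decoupled, each code can be compared with a superposition code through the single-crossing property of the minimum mean square error (MMSE) [16]. As an example, suppose that a sender uses half of its antennas with Gaussian inputs of power 2. Its information per antenna at signal-to-noise ratio (SNR) $s$ is $\frac12\log(1+2s)$. For every $a\ge0$,
$$
\tfrac12\log(1+2s)\le T+\log(1+sp),\qquad p=\frac1{1+a},\quad T=\log\frac{1+a}{\sqrt{1+2a}},
$$
with equality at $s=a$. The right-hand side describes a common layer of rate $T$ on top of a private layer of power $p$. Such a code causes no more interference at SNR $a$ and is at least as informative elsewhere. Coding across fading states makes the SNR a vector, and we then need a fixed-point argument to choose $p$.

Section II treats two user pairs, Section III treats general networks, and Section IV gives the application to Gaussian ensembles. The lemmas are proved in the Appendices.

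Logarithms are natural. A standard Gaussian vector or matrix has i.i.d. $\mathcal{CN}(0,1)$ entries. Inequalities, maxima $\vee$, and minima $\wedge$ of vectors are taken coordinatewise. We write
$$
\psi(\theta)=\theta-1-\log\theta,\qquad\text{so that}\qquad \log(1+x)=\min_{\theta>0}\{\theta x+\psi(\theta)\}.
$$

## II. Fading Interference Channel with Two User Pairs

Fix positive integers $\mu_k,\nu_l$ and gains $g_{lk}\ge0$. Sender $k$ has $M_k=\mu_kd$ antennas and receiver $l$ has $N_l=\nu_ld$ antennas. At time $t$,
$$
Y_{lt}=\sum_k\sqrt{g_{lk}/M_k}\;\mathsf H_{lkt}X_{kt}+Z_{lt},\tag{1}
$$
where all matrices and noise vectors are independent and standard Gaussian. The receivers know the matrices and the senders do not. In this section $k,l\in\{1,2\}$, and receiver $k$ wants the message of sender $k$.

A code of length $n$ has $\lfloor e^{ndR_k}\rfloor$ messages for sender $k$, with codewords satisfying $\sum_t\|x_{kt}\|^2\le nM_k$. Rates are thus normalized by $d$. The messages are independent and uniform. The capacity region $\mathscr C_d$ is the closure of the set of rate pairs for which the average probability of error can be made to vanish as $n\to\infty$.

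Let $\kappa_{lk}=\nu_lg_{lk}/\mu_k$. For a vector of powers $q\ge0$, define
$$
\varphi_l(\theta;q)=\sum_k\mu_k\log(1+\kappa_{lk}\theta q_k)+\nu_l\psi(\theta),\qquad c_l(q)=\min_{\theta>0}\varphi_l(\theta;q).
$$
We have
$$
\frac{\theta}{\nu_l}\frac{\partial\varphi_l}{\partial\theta}=\theta-1+\sum_k\frac{g_{lk}\theta q_k}{1+\kappa_{lk}\theta q_k},\tag{2}
$$
which is increasing in $\theta$ and nondecreasing in $q$. Hence the minimizer $\eta_l(q)\in(0,1]$ is unique, continuous, and nonincreasing in $q$. A standard random matrix result [17] states that, as $d\to\infty$,
$$
\frac1d\log\det\Big(I+\sum_k\frac{g_{lk}q_k}{M_k}\mathsf H_{lk}\mathsf H_{lk}^*\Big)\to c_l(q)\tag{3}
$$
in probability and in mean.

A *power allocation* is a finitely valued random tuple $(P_1,p_1,P_2,p_2)$ with $0\le p_k\le P_k$ and $\mathsf EP_k\le1$. Here $P_k$ is the total power and $p_k$ the private power. Put
$$
\Gamma_1(q_1,q_2)=\mathsf E[c_1(q_1,q_2)-c_1(0,p_2)],\qquad
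\Gamma_2(q_1,q_2)=\mathsf E[c_2(q_1,q_2)-c_2(p_1,0)].
$$
Let $\mathscr R_{\rm HK}$ be the closure of the set of nonnegative pairs that satisfy, for some power allocation,
$$
\begin{aligned}
R_1&\le\Gamma_1(P_1,p_2),\\
R_2&\le\Gamma_2(p_1,P_2),\\
R_1+R_2&\le\Gamma_1(P_1,P_2)+\Gamma_2(p_1,p_2),\\
R_1+R_2&\le\Gamma_1(p_1,p_2)+\Gamma_2(P_1,P_2),\\
R_1+R_2&\le\Gamma_1(p_1,P_2)+\Gamma_2(P_1,p_2),\\
2R_1+R_2&\le\Gamma_1(P_1,P_2)+\Gamma_1(p_1,p_2)+\Gamma_2(P_1,p_2),\\
R_1+2R_2&\le\Gamma_2(P_1,P_2)+\Gamma_2(p_1,p_2)+\Gamma_1(p_1,P_2).
\end{aligned}\tag{4}
$$

**Theorem 1.** For all gains and antenna ratios, $\mathscr C_d\to\mathscr R_{\rm HK}$ in Hausdorff distance as $d\to\infty$. The limit is achieved by Han–Kobayashi coding with isotropic Gaussian codebooks and power control.

*Remark 1 (Order of limits).* The block length tends to infinity first. The converse therefore covers lattice codes, repetition across time, and every other multiletter construction.

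### A. Proof of Achievability

Use the power allocation as the time sharing variable. Let $X_k$ be the sum of independent common and private Gaussian vectors with covariances $(P_k-p_k)I$ and $p_kI$, and regard the matrices as part of the outputs.

The compact form of the Han–Kobayashi region [3], also displayed in [1, Sec. IV], is then (4) with $c_l$ replaced by the mean of the left-hand side of (3). It applies to continuous alphabets by the usual discretization [18, Sec. 3.4]. By (3), every point of $\mathscr R_{\rm HK}$ is a limit of achievable points. The region is compact, since $R_k\le\mu_k\log(1+\kappa_{kk})$, so the approximation is uniform. ∎

### B. Proof of the Converse

We need three lemmas. Let $U=(U_1,\dots,U_n)$ be a finitely supported random sequence of complex vectors with $\|U_t\|^2\le\beta$. Let $Y_t=\mathsf H_tU_t+Z_t$, where $\mathsf H_t$ has $N$ rows. All of $\mathsf H_t$, $Z_t$, and the vectors $W_t$ below are independent standard Gaussian and independent of $U$. For $\theta\in(0,\infty)^n$, define
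$$
\Psi_U(\theta)=I\big(U;(\sqrt{N\theta_t}\,U_t+W_t)_{t\le n}\big)+N\sum_t\psi(\theta_t),\qquad \Psi_U^*=\min_\theta\Psi_U(\theta).
$$
The subscript $U|Q$ indicates that the conditional law of $U$ given $Q$ is used.

**Lemma 1 (Decoupling).** There is a sequence $\varepsilon_N\to0$, depending only on $\beta$, with the following properties.

(a) For all $\theta\in(0,1]^n$, we have $I(U;Y|\mathsf H)\le\Psi_U(\theta)+nN\varepsilon_N$.

(b) There is a function $Q$ of $U$ such that $H(Q)\le nN\varepsilon_N$ and
$$
I(U;Y|\mathsf H)\ge\mathsf E\,\Psi^*_{U|Q}-nN\varepsilon_N .
$$

The proof is in Appendix A. The error depends neither on $n$ nor on the dimension of $U_t$.

Next, let $X=(X_1,\dots,X_n)$ be the finitely supported input of one sender with $M$ antennas, and let $P_t=\mathsf E\|X_t\|^2/M$. For $s\in[0,\infty)^n$, let $I(s)$ be the mutual information between $X$ and $(\sqrt{s_t}X_t+W_t)_{t\le n}$. Let $Mv_t(s)$ be the MMSE of $X_t$ given this observation. Define
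$$
\pi_t(s)=\frac{v_t(s)}{1-s_tv_t(s)},\qquad D(s;p)=I(s)-M\sum_t\log(1+s_tp_t).
$$
Thus $\pi_t(s)$ is the power of a Gaussian input that has the same MMSE.

**Lemma 2 (Single crossing).** The function $\pi_t$ is continuous, takes values in $[0,P_t]$, and is nonincreasing in every coordinate. The derivative $\partial D/\partial s_t$ has the sign of $\pi_t(s)-p_t$. In particular, $D(s;P)\le0$.

This is a form of the known property in [16]. Appendix B gives a short proof. We add a subscript $k$ to refer to sender $k$.

To apply Lemma 1 at receiver $l$, let $U_t$ be the stack of the vectors $\sqrt{g_{lk}/M_k}\,X_{kt}$. Information is subadditive over parallel channels. Hence, if $\|X_{kt}\|^2\le\Lambda M_k$ for a fixed $\Lambda$, part (a) gives
$$
I(X;Y_l|\mathsf H)\le\sum_kI_k(\kappa_{lk}\theta)+N_l\sum_t\psi(\theta_t)+o(nd),\qquad\theta\in(0,1]^n,\tag{5}
$$
where $X$ collects all inputs. This holds even for dependent inputs. Here and below, $o(nd)$ means $nd$ times a quantity that vanishes as $d\to\infty$, uniformly in $n$ and in the input laws.

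The decoupled interference terms at the two receivers are
$$
E_1=\min_\theta\Big\{I_2(\kappa_{12}\theta)+N_1\sum_t\psi(\theta_t)\Big\},\qquad
E_2=\min_\theta\Big\{I_1(\kappa_{21}\theta)+N_2\sum_t\psi(\theta_t)\Big\}.
$$
The next lemma, proved in Appendix C, extracts common rates and private powers from arbitrary inputs.

**Lemma 3.** Suppose that $\|X_{kt}\|^2\le\Lambda M_k$. There exist $p_{kt}\in[0,P_{kt}]$ such that, with
$$
T_1=E_2-d\sum_tc_2(p_{1t},0),\qquad T_2=E_1-d\sum_tc_1(0,p_{2t}),
$$
we have
$$
I(X_1,X_2;Y_l|\mathsf H)\le\rho_1+\rho_2+d\sum_tc_l(q_{1t},q_{2t})+o(nd)\tag{6}
$$
for $l=1,2$ and all choices $(\rho_k,q_k)\in\{(0,P_k),(T_k,p_k)\}$.

Now fix an achievable rate pair. For a sufficiently long code, Fano's inequality gives
$$
ndR_1\le I(X_1,X_2;Y_1|\mathsf H)-I(X_2;Y_1|X_1,\mathsf H)+n,\tag{7}
$$
and similarly for $R_2$.

*Step 1: Peak constraint.* Fix $\Lambda\ge2$, and replace each $X_{kt}$ with $\|X_{kt}\|^2>\Lambda M_k$ by zero. The set $\mathcal A$ of affected times has at most $2n/\Lambda$ elements. Conditioning on $\mathcal A$ changes each mutual information in (7) by at most $H(\mathcal A)\le n$.

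Given $\mathcal A$, the outputs outside $\mathcal A$ are unaffected by the replacement. By the Gaussian bound and concavity, the outputs inside $\mathcal A$ contribute at most $(2nN_1/\Lambda)\log(1+(g_{11}+g_{12})\Lambda/2)$, both before and after the replacement. Thus (7) holds for the modified inputs with the additional error $O(n)+O(nd\log\Lambda/\Lambda)$. The modified inputs are still independent.

*Step 2: Conditioning.* Apply Lemma 1(b) to the interference at each receiver. This yields a function $Q_k$ of each $X_k$. With $Q=(Q_1,Q_2)$, we have $H(Q)=o(nd)$ and
$$
\begin{aligned}
I(X_2;Y_1|X_1,\mathsf H)&\ge\mathsf E\,E_1-o(nd),\\
I(X_1,X_2;Y_1|\mathsf H)&\le I(X_1,X_2;Y_1|\mathsf H,Q)+o(nd),
\end{aligned}
$$
where $E_1$ is computed under the conditional law given $Q$. The same holds at receiver 2.

*Step 3: Identifying the scheme.* Apply Lemma 3 for each value of $Q$. With $t$ uniform on $\{1,\dots,n\}$, the resulting tuple $(P_{1t},p_{1t},P_{2t},p_{2t})$ is a power allocation. Put $\bar T_k=\mathsf ET_k/(nd)$. Averaging (6) and substituting in (7) gives
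$$
\begin{aligned}
R_1&\le\Gamma_1(P_1,p_2)+\gamma,& R_1+\bar T_2&\le\Gamma_1(P_1,P_2)+\gamma,\\
R_1-\bar T_1&\le\Gamma_1(p_1,p_2)+\gamma,& R_1-\bar T_1+\bar T_2&\le\Gamma_1(p_1,P_2)+\gamma,
\end{aligned}
$$
together with the four symmetric inequalities, where $\gamma=O(\log\Lambda/\Lambda)+o(1)$.

Each inequality in (4) is, up to $3\gamma$, a sum of at most three of these in which $\bar T_1$ and $\bar T_2$ cancel. The right-hand sides of (4) are nonnegative, so $((R_1-3\gamma)^+,(R_2-3\gamma)^+)\in\mathscr R_{\rm HK}$. Letting $d\to\infty$ and then $\Lambda\to\infty$ completes the proof. ∎

## III. Networks with K Senders and L Receivers

Now let (1) have $K$ senders and $L$ receivers, and let receiver $l$ demand the messages of a set $\mathcal D_l$ of senders. We consider the *single-block model*, in which $n=1$ and $d$ is the block length. It describes, for example, random spreading over an entire codeword.

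Sender $k$ has $\lfloor e^{dR_k}\rfloor$ arbitrary codewords in $\mathbb C^{M_k}$ with $\|x_k\|^2\le M_k$, chosen without knowledge of the matrices. The capacity region is the closure of the set of rate tuples achievable with vanishing error as $d\to\infty$.

Put $J=L+1$. A *layering* consists of residual powers and cumulative rates
$$
1=p_{k0}\ge p_{k1}\ge\dots\ge p_{kJ}=0,\qquad 0=T_{k0}\le T_{k1}\le\dots\le T_{kJ}=R_k
$$
for each sender. For a depth vector $i\in\{0,\dots,J\}^K$, write $p(i)=(p_{1i_1},\dots,p_{Ki_K})$ and
$$
\Phi_l(i)=\sum_kT_{ki_k}+c_l(p(i)).
$$
Let $\mathscr R(c)$ be the set of rate tuples that admit a layering with the following property: each $\Phi_l$ attains its minimum at some $j$ with $j_k=J$ for all $k\in\mathcal D_l$. By compactness, this set is closed.

**Theorem 2.** For all $K$, $L$, gains, antenna ratios, and demand sets, the capacity region of the single-block model is $\mathscr R(c)$.

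*Remark 2 (Min form).* The minimum of $\Phi_l$ plays the role of the min form in [1]. Each interferer contributes the rate of the layers that can be resolved and the power of those that cannot.

*Proof of achievability.* Split the message of sender $k$ into parts $m_1,\dots,m_J$, where $m_r$ has rate $T_{kr}-T_{k,r-1}$. Send $\sum_r u_{kr}(m_1,\dots,m_r)$, where all vectors $u_{kr}(\cdot)$ are independent and distributed as $\mathcal{CN}(0,(p_{k,r-1}-p_{kr})I)$.

Receiver $l$ decodes all parts down to its minimizing depth $j$. Let $X^{\le i}$ denote the layers down to depth $i$. For $i\le j$, consider the information density
$$
\imath_i=\log\frac{f(Y_l|X^{\le j},\mathsf H)}{f(Y_l|X^{\le i},\mathsf H)}.
$$
The receiver looks for the unique tuple with $\imath_i\ge d\,[c_l(p(i))-c_l(p(j))-\varepsilon]$ for all $i\le j$.

For the transmitted tuple, $\imath_i$ is a difference of two log-determinants plus a difference of two $\mathrm{Gamma}(N_l,1)$ variables. By (3), this tuple passes with probability tending to one.

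A wrong tuple that agrees with it exactly down to depth $i$ has $\mathsf Ee^{\imath_i}=1$. It therefore passes with probability at most $e^{-d[c_l(p(i))-c_l(p(j))-\varepsilon]}$. There are at most $\exp(d\sum_k(T_{kj_k}-T_{ki_k}))$ such tuples, and there are none if this exponent is zero.

Since $\Phi_l(j)\le\Phi_l(i)$, the union bound vanishes for small $\varepsilon$ once all rates are multiplied by any factor less than one. By continuity, we may also reduce all powers slightly. The transmitted codewords then meet the power constraint with probability tending to one, and violating codewords are replaced by zero. Averaging over the ensemble yields a good deterministic code. ∎

*Proof of the converse.* Apply Lemma 1(b) at each receiver $l$ to the stacked inputs $U_l$ of the senders outside $\mathcal D_l$. This gives variables $Q_l$. Put $Q=(Q_1,\dots,Q_L)$, so that $H(Q)=o(d)$. Under the conditional law given $Q$, define
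$$
E_l=\min_{\theta>0}\Big\{\sum_{k\notin\mathcal D_l}I_k(\kappa_{lk}\theta)+N_l\psi(\theta)\Big\},
$$
with a minimizer $\theta_l^*\in(0,1]$.

We first show that $\mathsf E\,E_l\le\mathsf E\,\Psi^*_{U_l|Q_l}+H(Q_l)$. Let $S_k$ be the Gaussian observation of $X_k$ at the value of $\theta$ that minimizes $\Psi_{U_l|Q_l}$. With sums over $k\notin\mathcal D_l$,
$$
\sum_kI(X_k;S_k|Q)\le\sum_kI(X_k;S_k|Q_l)\le I(U_l;(S_k)_k|Q_l)+H(Q_l).
$$
The first inequality follows from the Markov chain $Q\to(X_k,Q_l)\to S_k$. For the second, the difference between the middle sum and $I(U_l;(S_k)_k|Q_l)$ is the total correlation of the $S_k$ given $Q_l$. By data processing, this is at most $\sum_kH(X_k|Q_l)-H((X_k)_k|Q_l)$, which is at most $H(Q_l)$ because the inputs are independent.

Fano's inequality and Lemma 1(b) now show that
$$
I(X;Y_l|\mathsf H)-d\sum_{k\in\mathcal D_l}R_k-E_l,\tag{8}
$$
evaluated under the conditional law given $Q$, has mean at least $-o(d)$. By (5) and $I_k\le dR_k$, it is at most $o(d)$ for every value of $Q$. Summing over $l$, we find one value of $Q$ for which (8) is at least $-o(d)$ for all $l$. Fix this value.

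Define $T_k(p)=\sup_sD_k(s;p)/d$. This function is nonincreasing, takes values in $[0,R_k]$, and vanishes at $p=1$. Let $p_k^l=\pi_k(\kappa_{lk}\theta_l^*)$. Sorting the $L$ pairs $(p_k^l,T_k(p_k^l))$ and adding the endpoints $(1,0)$ and $(0,R_k)$ gives a layering.

Every level $r$ satisfies $I_k(s)\le dT_{kr}+M_k\log(1+sp_{kr})$ for all $s$. Hence (5), with $\theta=\eta_l(p(i))$, yields
$$
I(X;Y_l|\mathsf H)\le d\,\Phi_l(i)+o(d)\qquad\text{for every }i.
$$
Let $j$ have depth $J$ for $k\in\mathcal D_l$ and the depth of $p_k^l$ otherwise. By Lemma 2 with $n=1$, the supremum defining $T_k(p_k^l)$ is attained at $s=\kappa_{lk}\theta_l^*$. Therefore
$$
\sum_{k\in\mathcal D_l}R_k+\frac{E_l}d=\sum_kT_{kj_k}+\varphi_l(\theta_l^*;p(j))\ge\Phi_l(j).
$$
Together with the bound on (8), this gives $\Phi_l(j)\le\Phi_l(i)+o(1)$ for all $i$. Pass to a subsequence along which the layerings converge and the depth vectors $j$ are constant. In the limit, $(R_1,\dots,R_K)\in\mathscr R(c)$. ∎

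## IV. Application to Gaussian Code Ensembles

Consider the scalar complex network $Y_l=\sum_k\sqrt{g_{lk}}\,X_k+Z_l$ without fading, used $d$ times. Call a code ensemble *Gaussian* if the following conditions hold.

- The codebooks of different senders are independent.
- The vectors $(X_{kt}(m))_m$ are i.i.d. over time $t$.
- Each such vector is centered and circularly symmetric jointly Gaussian, with variances at most one.

The covariance between different messages is arbitrary and may depend on $d$. This class contains independent codewords, superposition codes with any number of layers, sparse regression codes, and arbitrary codes followed by Gaussian spreading.

**Corollary 1.** The closure of the set of rate tuples achievable by Gaussian ensembles under optimal decoding is $\mathscr R(c^\circ)$, where $c_l^\circ(q)=\log(1+\sum_kg_{lk}q_k)$.

*Proof.* The layered ensemble of Section III is Gaussian, and its analysis applies with $c^\circ$ in place of $c$.

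For the converse, factor the covariance to write the codewords as $\mathsf H_kx_k(m)/\sqrt{M_k}$. Here $\mathsf H_k$ is a standard Gaussian $d\times M_k$ matrix and $\|x_k(m)\|^2\le M_k$. Each receiver thus sees the single-block model with $N_l=d$ and unrestricted $M_k$. Lemma 1 applies because it is uniform in the input dimension.

Repeat the converse of Theorem 2 with $D_k(s;p)=I_k(s)-M_ksp$ and with $v_k$ in place of $\pi_k$. Since $I_k'=M_kv_k$ is nonincreasing, $D_k(\cdot\,;v_k(a))$ is maximized at $a$, as that proof requires. The function $\varphi_l$ becomes $\theta\sum_kg_{lk}q_k+\psi(\theta)$, whose minimum is $c_l^\circ(q)$. ∎

## V. Concluding Remarks

For the channels considered here, the optimality of random superposition coding extends from a fixed ensemble to all codes. Lemma 1 explains why: a code affects the network only through the information it conveys over white Gaussian channels, so there is nothing to gain by aligning it with other codes.

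Theorem 1 is a limit statement. It does not give the capacity region for a fixed number of antennas, and we have not quantified the speed of convergence. We have also not determined the capacity region for three or more user pairs with coding across fading states. Lemma 1 remains valid there, but the proof of Lemma 3 uses an ordering of SNR vectors that can fail when a receiver has two interferers.

## Appendix A: Proof of Lemma 1

Write $y_{ti}=h_{ti}U_t+z_{ti}$ for row $i$ at time $t$. For $\tau\in[0,1]$, let the observation $O$ contain each pair $(h_{ti},y_{ti})$ independently with probability $\tau$, together with
$$
S_t=r_tU_t+W_t,\qquad r_t=\sqrt{N(1-\tau)\theta_t}.
$$
Define
$$
V_U(\tau;\theta)=I(U;O)+N(1-\tau)\sum_t\psi(\theta_t).
$$
Then $V_U(0;\theta)=\Psi_U(\theta)$ and $V_U(1;\theta)=I(U;Y|\mathsf H)$.

Let $O^{-t}$ be $O$ without the first row at time $t$. Let $e_t$ and $e_t^-$ be the MMSEs of $U_t$ given $O$ and $O^{-t}$, and put $\Delta_t=I(U;y_{t1}|h_{t1},O^{-t})$. The mutual information is affine in the probability of revealing any one row. By the symmetry of the rows and the I–MMSE identity [19],
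$$
\frac{\partial V_U}{\partial\tau}=N\sum_t\big[\Delta_t-\theta_te_t-\psi(\theta_t)\big],\qquad
\frac{\partial V_U}{\partial\theta_t}=N(1-\tau)\Big(e_t+1-\frac1{\theta_t}\Big).\tag{9}
$$

*Proof of (a).* The Gaussian bound gives $\Delta_t\le\log(1+e_t^-)\le\theta_te_t^-+\psi(\theta_t)$.

For fixed $\tau$, let $m(j)\in[0,\beta]$ be the MMSE of $U_t$ when exactly $j$ rows are revealed at time $t$. It is nonincreasing in $j$. If $B$ is binomial with parameters $(N-1,\tau)$, then
$$
e_t^--e_t=\tau\,\mathsf E[m(B)-m(B+1)]\le\beta\max_j\mathsf P\{B=j\}.
$$
The right-hand side is bounded and tends to zero for each $\tau\in(0,1)$. Integrating (9) over $\tau$ proves (a). ∎

For (b) we need a conditional central limit theorem of the type studied in [20]. It is proved in Appendix D.

**Lemma 4.** For every $\delta>0$ there is a constant $C_\delta$, depending only on $\delta$ and $\beta$, with the following property. Let $U,U'$ be i.i.d. vectors with $\|U\|^2\le\beta$, let $v\in[0,\beta]$, and let $h,z$ be independent standard Gaussian. Then
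$$
I(U;hU+z|h)\ge\log(1+v)-\delta-C_\delta\,\mathsf E\big|\|U-U'\|^2-2v\big|.
$$

*Proof of (b).* We may assume $N\ge16$. Constants $C,c>0$ depend only on $\beta$. Define
$$
V^*(\tau)=\min_{Q,\,\theta(\cdot)}\Big\{\mathsf E\,V_{U|Q}(\tau;\theta(Q))+\sqrt N\,H(Q)\Big\},\tag{10}
$$
where $Q$ ranges over the finitely many partitions of the support of $U$, and $\theta(Q)\in(0,\infty)^n$.

For $\tau<1$ the minimum is attained, because $\psi$ diverges at $0$ and $\infty$. By (9), a minimizer satisfies
$$
e_t=1/\theta_t-1\tag{11}
$$
for each value of $Q$. Thus $\theta_t$ may be restricted to $[1/(1+\beta),1]$, and $V^*$ is Lipschitz.

Taking $Q$ constant and $\theta=1$ shows that $V^*(1)\le I(U;Y|\mathsf H)$ and $V^*(0)\le\beta nN$. The minimizer at $\tau=0$ therefore has $H(Q)\le\beta n\sqrt N$. It remains to prove that $V^*(1)\ge V^*(0)-nN\varepsilon_N$.

Fix $\tau\in(0,1)$ at which $V^*$ is differentiable, and fix a minimizer $(Q,\theta)$. For this fixed pair, the objective in (10) lies above $V^*$ and touches it at $\tau$. Hence, by (9) and (11),
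$$
(V^*)'(\tau)=N\sum_t\mathsf E[\Delta_t-\log(1+e_t)].\tag{12}
$$
Let $U'$ be a conditionally independent copy of $U$ given $(Q,O)$. We claim that
$$
\sum_t\mathsf E\big|\|U_t-U_t'\|^2-2e_t\big|\le\frac{Cn}{(1-\tau)N^{1/4}}.\tag{13}
$$

Suppose that (13) holds. The first row at time $t$ is absent with probability $1-\tau$, independently of everything else. So (13) remains true with $O^{-t}$ in place of $O$ in the $t$-th term, at the cost of another factor $1/(1-\tau)$. Applying Lemma 4 to the conditional law given $(Q,O^{-t})$, we obtain
$$
(V^*)'(\tau)\ge-nN\big(\delta+CC_\delta N^{-1/4}(1-\tau)^{-2}\big).
$$
By (12), we also have $(V^*)'\ge-nN\log(1+\beta)$. Integrate the first bound over $[0,1-\delta]$ and the second over $[1-\delta,1]$. Since $\delta$ is arbitrary, (b) follows.

We prove (13) in four steps. Put $\alpha=N^{-1/4}$. For $\xi\in\{-1,1\}^n$, and also for $\xi=0$, let $\theta^\xi_t=\theta_t(1+\alpha\xi_t)^2$ and
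$$
\begin{aligned}
\mathcal E_\xi(u)={}&\sum_{(t,i)\text{ revealed}}\big(|z_{ti}+h_{ti}(U_t-u_t)|^2-|z_{ti}|^2\big)\\
&+\sum_t\big(\|W_t+(1+\alpha\xi_t)r_t(U_t-u_t)\|^2-\|W_t\|^2\big),\\
F_\xi={}&-\log\sum_u\mathsf P\{U=u|Q\}\,e^{-\mathcal E_\xi(u)}+N(1-\tau)\sum_t\psi(\theta_t^\xi).
\end{aligned}
$$
The first term of $F_\xi$ is the information density, given $Q$, of the observation with parameter $\theta^\xi$. Let $f_\xi(U)=\mathsf E[F_\xi|U]$. Minima and maxima over $\xi$ are taken over $\{-1,1\}^n$.

*Step 1: Refining the partition.* Let $\xi(U)$ minimize $f_\xi(U)$. In (10), use the partition $(Q,\xi(U))$ with parameters $\theta^\xi$. The entropy grows by at most $n$.

On each new cell, the mutual information is at most the average divergence of the channel from any fixed output law. Choose the output law induced by the old cell with parameter $\theta^\xi$. The first term of (10) is then at most $\mathsf E\min_\xi f_\xi(U)$. By the minimality of $(Q,\theta)$,
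$$
\mathsf E\min_\xi f_\xi(U)\ge\mathsf EF_0-n\sqrt N.\tag{14}
$$

*Step 2: Concentration given the codeword.* Fix $U$ and $\xi$. Given the rows, $F_\xi$ is a $C\sqrt{nN}$-Lipschitz function of $W$.

By Jensen's inequality, deleting one row changes $F_\xi$ by at most $|z_{ti}|^2$ plus an average of $|z_{ti}+h_{ti}(U_t-u_t)|^2$ over a law of $u$ that does not depend on that row. Since $\|U_t-u_t\|^2\le4\beta$, this change has a bounded exponential moment conditionally on all other variables. The increments $B_{ti}$ of the Doob martingale over the $nN$ rows, including their reveal indicators, therefore satisfy $\mathsf E[e^{\lambda B_{ti}}|\text{past}]\le e^{C\lambda^2}$ for $|\lambda|\le c$.

Together with Gaussian concentration in $W$, this gives
$$
\mathsf E\big[e^{\lambda(f_\xi-F_\xi)}\,\big|\,U\big]\le e^{C\lambda^2nN},\qquad|\lambda|\le c.
$$
Summing over the $2^n$ values of $\xi$ and taking $\lambda=c/\sqrt N$, we get $\mathsf E\max_\xi(f_\xi-F_\xi)\le Cn\sqrt N$. With (14),
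$$
\mathsf E\min_\xi(F_\xi-F_0)\ge-Cn\sqrt N.\tag{15}
$$

*Step 3: Expansion.* Let $\langle\cdot\rangle$ denote the average over $U'$, and put
$$
L_t=2r_t\operatorname{Re}\big[(S_t-r_tU_t')^*(U_t-U_t')\big]-2r_t^2e_t.
$$
Expand $\mathcal E_\xi$ and $\psi(\theta^\xi_t)$ in $\alpha$, and use (11) for the latter. This gives
$$
F_\xi-F_0\le-\log\big\langle e^{-\alpha\sum_t\xi_tL_t}\big\rangle+C\alpha^2nN.
$$
Since $\sum_\xi e^{-\alpha\sum_t\xi_tL_t}\ge e^{\alpha\sum_t|L_t|}$, Jensen's inequality yields
$$
\min_\xi(F_\xi-F_0)\le n-\alpha\sum_t\langle|L_t|\rangle+C\alpha^2nN.
$$
Comparing with (15), we obtain $\sum_t\mathsf E|L_t|\le CnN^{3/4}$.

*Step 4: Symmetry.* Exchanging $U$ and $U'$ preserves the law of $(Q,O,U,U')$. It turns $L_t$ into a variable $L_t'$ with
$$
L_t+L_t'=2r_t^2\big(\|U_t-U_t'\|^2-2e_t\big).
$$
Since $r_t^2\ge N(1-\tau)/(1+\beta)$, this proves (13). ∎

## Appendix B: Proof of Lemma 2

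An observation at SNR $s_t+\delta$ is equivalent to two observations with independent noises at SNRs $s_t$ and $\delta$. Use the second one to estimate linearly the error left by the original observation. This shows that increasing $s_t$ by $\delta$ reduces $v_t$ to at most $v_t/(1+\delta v_t)$.

Starting from $s_t=0$, we get $v_t(s)\le P_t/(1+s_tP_t)$. So $\pi_t$ is well defined and lies in $[0,P_t]$, and it is continuous because $v_t$ is. Starting from a general $s_t$, we see that $\pi_t$ is nonincreasing in $s_t$. Increasing any other coordinate can only reduce $v_t$, and hence $\pi_t$.

Finally, by the I–MMSE identity,
$$
\frac{\partial D}{\partial s_t}=M\Big(\frac{\pi_t}{1+s_t\pi_t}-\frac{p_t}{1+s_tp_t}\Big),
$$
which has the stated sign. Since $D(0;P)=0$, it follows that $D(s;P)\le0$. ∎

## Appendix C: Proof of Lemma 3

We first consider one sender. Given SNR vectors $a$ and $b\le b'$, call $p$ *admissible* if, for every $t$,
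$$
\begin{aligned}
&0\le p_t\le\pi_t(a),\\
&p_t\ge\pi_t(a)&&\text{if }b_t>a_t,\\
&p_t\le\pi_t(a\vee b)&&\text{if }b_t<a_t,\\
&p_t\ge\pi_t(a\vee b)&&\text{if }b_t'>a_t,\\
&p_t=0&&\text{if }b_t'<a_t.
\end{aligned}
$$
Because $b\le b'$ and $\pi_t(a\vee b)\le\pi_t(a)$, the admissible vectors form a nonempty box. Each requirement is a closed condition imposed on an open set of parameters. The box therefore has a closed graph as a function of $(b,b')$.

If $p$ is admissible, then
$$
D(s;p)\le D(a;p)\qquad\text{whenever }s\le a,\ s=b,\text{ or }s=b'.\tag{16}
$$
Indeed, by Lemma 2, $D(\cdot\,;p)$ is nonincreasing along each of the five segments
$$
a\to s\ \ (s\le a),\qquad a\to a\vee b,\qquad a\vee b\to b,\qquad a\vee b\to a\vee b',\qquad a\vee b'\to b'.
$$
The five requirements, in order, give the needed sign of $\pi_t-p_t$ for the coordinates that move on these segments.

We now choose the vectors. Let $\theta_l^*$ be a minimizer in the definition of $E_l$, and put $a_1=\kappa_{21}\theta_2^*$ and $a_2=\kappa_{12}\theta_1^*$. Stationarity and the Gaussian bound on the MMSE give
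$$
\frac1{\theta_{1t}^*}-1=g_{12}v_{2t}(a_2)\le\frac{g_{12}P_{2t}}{1+\kappa_{12}\theta^*_{1t}P_{2t}}.
$$
By (2), this implies $\eta_1(0,P_{2t})\le\theta_{1t}^*\le1$. Given $0\le p_k\le P_k$, define coordinatewise
$$
b_1=\kappa_{11}\,\eta_1(p_1,P_2),\qquad b_1'=\kappa_{11}\big(\eta_1(p_1,p_2)\wedge\theta_1^*\big),
$$
and define $b_2,b_2'$ symmetrically. The preceding inequality and the monotonicity of $\eta_l$ show that $b_k\le b_k'$.

These vectors depend continuously on $(p_1,p_2)$. Kakutani's theorem states that a correspondence from a compact convex set to itself, with nonempty convex values and a closed graph, has a fixed point. Hence there is a pair $(p_1,p_2)$ such that each $p_k$ is admissible for $(a_k,b_k,b_k')$. Fix this pair.

Write $D_k^*=D_k(a_k;p_k)$. By the definition of $E_1$,
$$
T_2=D_2^*+d\sum_t\sigma_t,\qquad\sigma_t=\varphi_1(\theta_{1t}^*;0,p_{2t})-c_1(0,p_{2t})\ge0.
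$$
Symmetrically, $T_1\ge D_1^*$. We prove (6) for $l=1$. The case $l=2$ is symmetric.

*Case $q_2=P_2$.* Use (5) with $\theta=\eta_1(q_1,P_2)$. For a sender with $q_k=P_k$, use $D_k(s;P_k)\le0$. If $q_1=p_1$, then $\kappa_{11}\theta=b_1$, and (16) gives $D_1(b_1;p_1)\le T_1$. This yields (6).

*Case $q_2=p_2$.* Use (5) with $\theta=\eta\wedge\theta_1^*$, where $\eta=\eta_1(q_1,p_2)$. Then $\kappa_{12}\theta\le a_2$, and $\kappa_{11}\theta=b_1'$ if $q_1=p_1$. By (16),
$$
I(X_1,X_2;Y_1|\mathsf H)\le\rho_1+D_2^*+d\sum_t\varphi_1(\theta_t;q_{1t},p_{2t})+o(nd).
$$
It remains to show that $\varphi_1(\theta_t;q_{1t},p_{2t})\le c_1(q_{1t},p_{2t})+\sigma_t$. This is clear if $\theta_t=\eta_t$. Otherwise $\theta_t=\theta^*_{1t}<\eta_t$, and
$$
\begin{aligned}
\varphi_1(\theta_t;q_{1t},p_{2t})&=\mu_1\log(1+\kappa_{11}\theta_tq_{1t})+c_1(0,p_{2t})+\sigma_t\\
&\le\mu_1\log(1+\kappa_{11}\eta_tq_{1t})+\varphi_1(\eta_t;0,p_{2t})+\sigma_t\\
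&=c_1(q_{1t},p_{2t})+\sigma_t.
\end{aligned}
$$
This completes the proof. ∎

## Appendix D: Proof of Lemma 4

Put $\varepsilon=\mathsf E|\|U-U'\|^2-2v|$. It suffices to prove $I(U;hU+z|h)\ge\log(1+v)-\delta$ when $\varepsilon$ is below a threshold that depends only on $\delta$ and $\beta$. Above the threshold, a large $C_\delta$ makes the claim trivial.

Subtract the mean of $U$, so that $\|U\|^2\le4\beta$. Averaging $\|U-U'\|^2$ over both copies, and then over $U'$ alone, gives $\mathsf E|\|U\|^2-v|\le3\varepsilon/2$. Hence $w=U^*U'$ satisfies $\mathsf E|\operatorname{Re}w|\le2\varepsilon$. Moreover, $\mathsf Ew^2=\sum_{i,j}|\mathsf EU_iU_j|^2\ge0$, so
$$
\mathsf E(\operatorname{Im}w)^2\le\mathsf E(\operatorname{Re}w)^2\le8\beta\varepsilon.
$$
For fixed $m$, the Gram matrix $\Sigma$ of independent copies $U^1,\dots,U^m$ therefore tends to $vI_m$ in mean as $\varepsilon\to0$, uniformly in the law of $U$.

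Let $A$ be uniform on $\{1,\dots,m\}$. The standard contrastive lower bound, which follows from the chain rule, is
$$
I(U;hU+z|h)\ge I(A;hU^A+z|h,U^1,\dots,U^m)=\mathsf E\,\gamma_m(\Sigma),
$$
where $\gamma_m(\Sigma)=I(A;\zeta_A+z|\zeta)$ with $\zeta\sim\mathcal{CN}(0,\Sigma)$. The function $\gamma_m$ is continuous by dominated convergence, and hence uniformly continuous on bounded sets.

It remains to show that $\gamma_m(vI_m)\to\log(1+v)$ as $m\to\infty$, uniformly in $v\le\beta$. By the chain rule, the difference $\log(1+v)-\gamma_m(vI_m)$ equals $I(\zeta;y)$, where $y=\zeta_A+z$. Let $\ell(x,y)$ be the ratio of the $\mathcal{CN}(x,1)$ and $\mathcal{CN}(0,1+v)$ densities at $y$. Jensen's inequality over the coordinates other than $A$ gives
$$
I(\zeta;y)=\mathsf E\log\frac1m\sum_j\ell(\zeta_j,y)\le\mathsf E\log\Big(1+\frac{\ell(\zeta_A,y)}m\Big)\le\mathsf E\log\Big(1+\frac{(1+\beta)e^{G}}m\Big),
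$$
where $G=|y|^2/(1+v)$ is a standard exponential variable. The last expression does not depend on $v$ and tends to zero. ∎
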